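\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title{\textbf{Propagation along a cylinder coupled with its complement:\\
speed and position of the front in every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two reaction-diffusion equations, posed in a cylinder of $\R^N$ and in its complement and coupled by an exchange through the interface. Berestycki, Rossi and Tellini obtained the asymptotic speed of propagation for a circular cylinder and $N\le5$, and left higher dimensions open. We prove that the speed exists, and give a variational formula for it, for every $N\ge2$ and every smooth bounded section. We show that a new regime of propagation, with an explicit speed, appears exactly when $N\ge6$.

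For a circular cylinder that enhances the speed, and outside one borderline case, we also locate the front up to $O(1)$. Its position is $c^*t-\frac{3}{2\alpha^*}\log t$ in the usual regime and $c^*t-\frac{N-1}{2\alpha^*}\log t$ in the new one.
\end{abstract}

\section{Introduction}

Let $N\ge2$, let $\omega\subset\R^{N-1}$ be a non-empty bounded open set with smooth boundary, and let $\Omega:=\R\times\omega$. Points of $\R^N$ are written $(x,y)$, with $x\in\R$, $y\in\R^{N-1}$. This paper is about the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\p_tu-D\Delta u=g(u)&\text{in }\Omega,\quad t>0\\
\p_tv-d\Delta v=f(v)&\text{in }\R^N\setminus\overline\Omega,\quad t>0\\
D\,\p_nu=\nu v-\mu u&\text{on }\p\Omega,\quad t>0\\
-d\,\p_nv=\mu u-\nu v&\text{on }\p\Omega,\quad t>0,
\end{array}\right.
\end{equation}
where $D,d,\mu,\nu>0$ and $n$ is the normal pointing out of $\Omega$. Initial data are always non-negative, bounded, uniformly continuous on each side of the interface, and not identically $(0,0)$.

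The functions $f,g$ are locally Lipschitz and differentiable at $0$. We assume
\begin{equation}\label{hg}
g(0)=g(1)=0,\qquad s\mapsto g(s)/s\ \text{ is strictly decreasing for }s>0,
\end{equation}
and one of the following conditions on $f$:
\begin{itemize}
\item \emph{KPP case}: $f$ satisfies \eqref{hg} with $1$ replaced by some $S>0$; we then set $c_f:=2\sqrt{df'(0)}$;
\item \emph{mortality case}: $f(s)=-\rho s$ with $\rho>0$.
\end{itemize}

System \eqref{sys} was introduced by Berestycki, Rossi and Tellini \cite{BRT}, for $\omega$ a ball $B_R$, as a version of the road-field model of \cite{BRR} in which the road has a thickness. Their main result, \cite[Theorem 1.1]{BRT}, gives in the KPP case an asymptotic speed of propagation $c^*$ in the direction $x$ when $2\le N\le5$. Their proof needs two curves, defined through Bessel functions, to be tangent at their first contact, and they show by an example that this can fail for $N=6$. For $N\ge6$ they identify the speed only when it equals $c_f$, and they pose its existence and characterization as an open problem. The same restriction appears in their mortality result when $D<d$.

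We solve this problem, and then determine the next term in the position of the front. For a function $\phi$ of $y$ which is $H^1$ on each side of $\p\omega$, with inner and outer traces $\phi^i,\phi^e$, set
\begin{gather*}
\|\phi\|_\omega^2:=\frac1\mu\int_\omega\phi^2,\qquad
\|\phi\|^2:=\|\phi\|_\omega^2+\frac1\nu\int_{\R^{N-1}\setminus\omega}\phi^2,\\
\Q(\phi):=\frac D\mu\int_\omega|\nabla\phi|^2+\frac d\nu\int_{\R^{N-1}\setminus\overline\omega}|\nabla\phi|^2+\int_{\p\omega}(\phi^e-\phi^i)^2 .
\end{gather*}
For $\sigma,\alpha\in\R$ we define
\begin{gather}
\lambda(\sigma):=\sup_{\|\phi\|=1}\big(\sigma\|\phi\|_\omega^2-\Q(\phi)\big),\label{lam}\\
\Lambda(\alpha):=d\alpha^2+f'(0)+\lambda(\sigma_\alpha),\qquad \sigma_\alpha:=(D-d)\alpha^2+g'(0)-f'(0).\label{Lam}
\end{gather}
\emph{We assume throughout that $\Lambda(0)>0$.} This is automatic in the KPP case. In the mortality case with $\omega=B_R$, it is the necessary and sufficient condition for invasion found in \cite{BRT}.

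\begin{theorem}\label{th:speed}
For every $N\ge2$ and every $\omega$, system \eqref{sys} has a unique positive bounded steady state $(U,V)$. It depends only on $y$, and every solution converges to it locally uniformly as $t\to\infty$. Moreover, the minimum
\begin{equation}\label{cstar}
c^*:=\min_{\alpha>0}\frac{\Lambda(\alpha)}\alpha
\end{equation}
is attained at a unique point $\alpha^*$, and solutions with compactly supported initial data satisfy:
\begin{enumerate}[(i)]
\item for $c>c^*$, $\displaystyle\lim_{t\to\infty}\sup_{|x|\ge ct}(u,v)=(0,0)$;
\item for $0<c<c^*$ and $L>0$, $\displaystyle\lim_{t\to\infty}\sup_{|x|\le ct,\ |y|\le L}|(u,v)-(U,V)|=0$.
\end{enumerate}
\end{theorem}

Each component is understood on the closure of its own domain. The dependence of $c^*$ on $D$ and on the size of the section, described in \cite{BRT} for $N\le5$, is extended to this setting in Proposition~\ref{pr:qual}.

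The next result shows that the loss of tangency at $N=6$ reflects a change in the propagation itself. Set
\begin{equation}\label{thr}
\sigma_c:=\inf_{\|\phi\|_\omega=1}\Q(\phi),\qquad \kappa_c:=\lambda'(\sigma_c^+),\qquad \sigma^*:=\sigma_{\alpha^*}.
\end{equation}
The first two numbers depend only on $D,d,\mu,\nu,\omega$. We will see that $\sigma_c>0$ if and only if $N\ge4$, and that $\kappa_c>0$ if and only if $N\ge6$.

\begin{theorem}\label{th:regimes}
Exactly one of the following three regimes occurs.
\begin{enumerate}
\item[(F)] \emph{Free:} $f$ is KPP and $\big(\frac Dd-2\big)f'(0)+g'(0)\le\sigma_c$. Then $c^*=c_f$.
\item[(A)] \emph{Anomalous:} $(D-d)(f'(0)-g'(0)+\sigma_c)>0$ and
\begin{equation}\label{kappa}
0<\kappa\le\kappa_c,\qquad\text{where}\quad \kappa:=\frac12\left(\frac{f'(0)}{f'(0)-g'(0)+\sigma_c}-\frac d{D-d}\right).
\end{equation}
Then $\sigma^*=\sigma_c$ and
\begin{equation}\label{cA}
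\alpha^*=\sqrt{\frac{f'(0)-g'(0)+\sigma_c}{D-d}},\qquad
c^*=\frac{|Df'(0)-d(g'(0)-\sigma_c)|}{\sqrt{(D-d)(f'(0)-g'(0)+\sigma_c)}}.
\end{equation}
\item[(G)] \emph{Guided:} $\sigma^*>\sigma_c$.
\end{enumerate}
In the KPP case, $c^*>c_f$ in (A) and (G). Regime (A) never occurs for $N\le5$. For $N\ge6$, $D\ne d$ and any $\mu,\nu,\omega$, it occurs, with $\kappa<\kappa_c$, for a non-empty open set of positive pairs $(f'(0),g'(0))$.
\end{theorem}

The speed \eqref{cA} is the anomalous speed found in \cite{BRT} for two half-spaces, with $g'(0)$ lowered by $\sigma_c$. Thus, from dimension $6$ on, a bounded section can act on the speed as a half-space does. Our last result shows that (A) and (G) also differ in the position of the front.

\begin{theorem}\label{th:log}
Let $\omega=B_R$. Assume that, for some $C,\delta>0$,
\begin{equation}\label{holder}
g(s)\ge g'(0)s-Cs^{1+\delta},\qquad f(s)\ge f'(0)s-Cs^{1+\delta}\qquad\text{for }s\in[0,1].
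\end{equation}
Suppose that (G) holds, or that (A) holds with $\kappa<\kappa_c$, and set
\[
X^*(t):=c^*t-\frac\theta{\alpha^*}\log(1+t),\qquad
\theta:=\begin{cases}\frac32&\text{in regime (G)},\\[1mm] \frac{N-1}2&\text{in regime (A)}.\end{cases}
\]
Then solutions with compactly supported initial data satisfy:
\begin{enumerate}[(i)]
\item $(u,v)\le Ce^{-\alpha^*(|x|-X^*(t))/2}$ for all $t,x,y$ and some $C>0$;
\item for every $L>0$, $\displaystyle\lim_{K\to\infty}\ \limsup_{t\to\infty}\sup_{|x|\le X^*(t)-K,\ |y|\le L}|(u,v)-(U,V)|=0$.
\end{enumerate}
\end{theorem}

In particular, for $N\le5$ the front is at $c^*t-\frac3{2\alpha^*}\log t+O(1)$ whenever $c^*>c_f$. Theorem~\ref{th:log} therefore sharpens \cite[Theorem 1.1]{BRT} in the dimensions covered there too. We do not determine the logarithmic term in regime (F), at the borderline $\kappa=\kappa_c$, or for non-circular sections.

The proof suggests the following picture. In regime (G), the individuals that lead the invasion stay close to the cylinder. In regime (A), they stay close to it for a fraction $\kappa/\kappa_c$ of the time, and spend the rest in a single excursion far from it. An excursion of duration comparable with $t$ has probability density of order $t^{-(N-1)/2}$, which accounts for the value of $\theta$.

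\medskip\noindent
\textbf{Related works and further comments.}
A formula like \eqref{cstar} was obtained by Bogosel, Giletti and Tellini \cite{BGT} for a bulk-surface system with bounded section, where the principal eigenvalue is isolated and smooth in $\alpha$. Here the section of the whole domain is unbounded, and $\Lambda$ can have a corner. Truncation and complex exponents are used to build subsolutions in \cite{BRR,GMZ,BRT}, and we follow this scheme. The difference is that we use analyticity only for the truncated problem and pass to the limit by monotonicity, so that no tangency is required of the limit.

That a ground state at the threshold of the essential spectrum is square integrable from dimension $N-1=5$ on is classical for Schr\"odinger operators \cite{KS}. It produces the first order transition of the polymer model in \cite{CKMV}. Lemma~\ref{le:lambda} is the analogue for the exchange condition.

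For the homogeneous equation, the logarithmic delay is due to Bramson \cite{Br} on the line and to G\"artner \cite{Ga} in $\R^N$, where $\theta=\frac{N+2}2$. Periodic media are treated in \cite{HNRR}. Wang \cite{Wa} has recently found $\theta=\frac{N+2}{2}$ for a flat semipermeable interface with the same equation on both sides. We know of no earlier result of this kind for \eqref{sys} with an enhanced speed.

Our proof borrows two ideas from branching random walks. The splitting of a path into three blocks, under a barrier with two levels, is that of A\"id\'ekon and Shi \cite{AS1}. The role of a single large jump at a first order transition was found by Barral, Hu and Madaule \cite{BHM}. In their work the heavy tail is a hypothesis, whereas here it comes from the geometry. Anomalous spreading for a branching Brownian motion with two types is studied in \cite{BM}.

\medskip\noindent
\textbf{Structure of the paper.}
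Section~\ref{s2} studies the functions $\lambda$ and $\Lambda$. Theorems~\ref{th:speed} and~\ref{th:regimes} are proved in Section~\ref{s3}, and Theorem~\ref{th:log} in Section~\ref{s4}. Appendix~\ref{apA} states the probabilistic results that we quote. Appendix~\ref{apB} deals with the Cauchy problem and the comparison principle.

\section{The eigenvalue problem in the section}\label{s2}

We first write \eqref{sys} as one equation. Let $M$ be the disjoint union of $\overline\omega$ and $\R^{N-1}\setminus\omega$. Regularity on $M$ means regularity on each of these two closed pieces. We use the notation
\[
\begin{array}{c|ccccc}
&w&a(y)&r(y)&F(y,s)&dm\\\hline
\overline\omega&\mu u&D&g'(0)&\mu g(s/\mu)&dy/\mu\\
\R^{N-1}\setminus\omega&\nu v&d&f'(0)&\nu f(s/\nu)&dy/\nu
\end{array}
\]
Then $F(y,s)\le r(y)s$ for $s\ge0$, and \eqref{sys} becomes
\begin{gather}
\p_tw-a\Delta w=F(y,w)\qquad\text{in }\R\times M,\label{eqw}\\
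\frac D\mu\,\p_nw^i=\frac d\nu\,\p_nw^e=w^e-w^i\qquad\text{on the interface}.\label{X}
\end{gather}
Large constants are supersolutions, so solutions are bounded. They are positive for $t>0$ by Lemma~\ref{le:comp}. The form $\Q$ is that of $-a\Delta$, with condition \eqref{X}, in $L^2(M,m)$.

\begin{lemma}\label{le:lambda}
The function $\lambda$ is convex, non-decreasing and $1$-Lipschitz. It satisfies $0\le\lambda(\sigma)\le\sigma_+$, and $\lambda(\sigma)>0$ if and only if $\sigma>\sigma_c$. Moreover:
\begin{enumerate}[(i)]
\item For $\sigma>\sigma_c$ there is a positive solution $\phi_\sigma\in L^2$ of \eqref{X} and
\begin{equation}\label{eig}
a\Delta\phi+\sigma\one_\omega\phi=\lambda(\sigma)\phi,\qquad\|\phi\|_\omega=1,
\end{equation}
which tends to $0$ at infinity. On $(\sigma_c,\infty)$, $\lambda$ is $C^1$ and $\lambda'(\sigma)=\|\phi_\sigma\|^{-2}$.
\item If $N\le3$, then $\sigma_c=\kappa_c=0$.
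\item If $N\ge4$, then $\sigma_c>0$, and for $\sigma=\sigma_c$ there is a positive solution $\phi_c$ of \eqref{X}, \eqref{eig}, comparable with $|y|^{3-N}$ at infinity. We have $\kappa_c=\|\phi_c\|^{-2}$, which is positive if and only if $N\ge6$.
\end{enumerate}
If $\omega=B_R$, the functions $\phi_\sigma$ and $\phi_c$ are radial.
\end{lemma}

\begin{proof}
By \eqref{lam}, $\lambda$ is a supremum of affine functions with slopes in $[0,1]$. Test functions spread over large balls outside $\omega$ give $\lambda\ge0$. The other initial assertions follow from the definitions.

(i) A maximizing sequence in \eqref{lam} is bounded in $H^1$, and $\|\cdot\|_\omega$ is weakly continuous. A weak limit $\phi$ thus satisfies $\|\phi\|\le1$ and $\sigma\|\phi\|^2_\omega-\Q(\phi)\ge\lambda(\sigma)>0$. Hence $\|\phi\|=1$, the convergence is strong in $L^2$, and $\phi$ is a maximizer. It solves the equation in \eqref{eig} and \eqref{X}, and it tends to $0$ at infinity by elliptic estimates.

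Since $\Q(\phi)\ge\Q(\phi_+)+\Q(\phi_-)$, each of $\phi_\pm$ is a multiple of a maximizer. By the strong maximum principle, every maximizer therefore has a strict sign. So the maximizer is unique up to sign, and radial if $\omega$ is a ball. The same compactness argument shows that it is continuous in $\sigma$, with values in $L^2$. Hence $\|\phi_\sigma\|^{-2}$ is a continuous subgradient of $\lambda$, and is its derivative.

(ii), (iii) We have $\Q(\phi_\sigma)\le\sigma$. By the trace and Poincar\'e inequalities, $\phi_\sigma$ stays bounded in $H^1_{\rm loc}(M)$ as $\sigma\downarrow\sigma_c$. Along a sequence it converges, locally smoothly, to a positive solution $\phi_c$ of \eqref{X}, \eqref{eig} with $\sigma=\sigma_c$. This limit satisfies $\Q(\phi_c)\le\sigma_c$. By convexity, $\kappa_c=\lim\|\phi_\sigma\|^{-2}$.

If $N\le3$, cutoffs of the constant $1$ (logarithmic ones for $N=3$) give $\sigma_c=0$. Then $\phi_c$ is constant, and $\kappa_c=0$ by Fatou's lemma.

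Let $N\ge4$. Outside $\omega$, $\phi_\sigma$ is subharmonic and vanishes at infinity. So $\phi_\sigma\le C|y|^{3-N}$ for large $|y|$, uniformly as $\sigma\downarrow\sigma_c$. Thus $\phi_c$ is not constant, and $\sigma_c\ge\Q(\phi_c)>0$. Being positive and harmonic outside $\omega$, it also satisfies $\phi_c\ge C^{-1}|y|^{3-N}$ for large $|y|$. Now $|y|^{3-N}$ is square integrable at infinity in $\R^{N-1}$ exactly when $N\ge6$. We conclude by dominated convergence if $N\ge6$, and by Fatou's lemma if $N=4,5$.
\end{proof}

\begin{remark}
For $\omega=B_R$ and $N\ge4$, $\phi_c$ is a multiple of $|y|^{3-N}$ outside $\omega$. Hence $\sigma_c$ is the first eigenvalue of $-D\Delta$ in $B_R$ under the Robin condition
\[
D\,\p_n\phi+\frac{\mu d(N-3)}{\nu R+d(N-3)}\,\phi=0.
\]
In the notation of \cite{BRT}, $\sigma_c=D\underline\beta^2$.
\end{remark}

Formula \eqref{Lam} can be rewritten as
\begin{equation}\label{Ray}
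\Lambda(\alpha)=\sup_{\|\phi\|=1}\Big(\int_M(a\alpha^2+r)\phi^2\,dm-\Q(\phi)\Big).
\end{equation}
Therefore $\Lambda(\alpha)-\min\{d,D\}\alpha^2$ is even and convex, and
\begin{equation}\label{coer}
\Lambda(\alpha)\ge\Lambda(0)+\min\{d,D\}\alpha^2.
\end{equation}
Since $\Lambda(0)>0$, the minimum in \eqref{cstar} exists and is positive. The function $\Lambda(\alpha)-c^*\alpha$ is non-negative and strictly convex. So the minimizer is unique, and it is the only $\alpha>0$ such that
\begin{equation}\label{subd}
\Lambda(\alpha)/\alpha\ \text{ belongs to the subdifferential }\p\Lambda(\alpha).
\end{equation}

For $L$ so large that $\overline\omega\subset B_L$, let $M_L:=M\cap\{|y|<L\}$. Define $\lambda_L$, $\Lambda_L$ by restricting \eqref{lam}, \eqref{Ray} to functions that vanish outside $M_L$. As in Lemma~\ref{le:lambda}(i), these are simple eigenvalues with positive eigenfunctions. They are now isolated, because $M_L$ is bounded. They increase strictly with $L$ and converge to $\lambda$, $\Lambda$, because compactly supported functions are dense. Also, \eqref{coer} holds for $\Lambda_L$.

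By analytic perturbation theory \cite[Chapter VII]{Ka}, $\Lambda_L$ and its eigenfunction extend holomorphically to a neighborhood of any real $\alpha$. By elliptic regularity, the eigenfunction is then continuous in $\alpha$ with values in $C^1(\overline{M_L})$.

\section{Cylinder with general section}\label{s3}

\subsection{Subsolutions and long-time behavior}

\begin{proposition}\label{pr:sub}
For every $c\in[0,c^*)$ there is a continuous, compactly supported $\Psi\ge0$ on $\R\times M$, $\Psi\not\equiv0$, with the following property. If $\eta\in(0,1]$ and $w(0,\cdot)\ge\eta\Psi$, then $w(t,x,y)>\eta\Psi(x-ct,y)$ for all $t>0$.
\end{proposition}

\begin{proof}
We have $\Lambda(\alpha)-c\alpha>0$ on $\R$. By Dini's theorem and \eqref{coer} for $\Lambda_L$, we can fix $L$ such that $k(\alpha):=\Lambda_L(\alpha)-c\alpha$ has a positive minimum on $\R$, at a point $\alpha_0$.

By the open mapping theorem, there are complex numbers $\alpha=\alpha_1+i\alpha_2$, arbitrarily close to $\alpha_0$, for which $k_0:=k(\alpha)$ is real and $0<k_0<k(\alpha_0)$. Necessarily $\alpha_2\ne0$. The corresponding eigenfunction $\phi$ is $C^1$-close to the positive one at $\alpha_0$. By Hopf's lemma at $|y|=L$, we may assume that $\operatorname{Re}\phi>0$ in $M_L$. Set
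\[
\psi(z,y):=\operatorname{Re}\big(e^{-\alpha z}\phi(y)\big)\qquad\text{in }G:=\{|z|<\pi/|\alpha_2|\}\times M_L.
\]
Then $\psi>0$ at $z=0$, and $\psi\le0$ where $|z|=\pi/|\alpha_2|$ or $|y|=L$. Moreover $\psi$ satisfies \eqref{X} and
\[
-a\Delta\psi-c\,\p_z\psi=(r-k_0)\psi .
\]
Extend $F$ to $s<0$ by $F(y,s):=(r(y)-k_0)s$. After multiplying $\psi$ by a small constant, we have $(r-k_0)\eta\psi\le F(y,\eta\psi)$ for all $\eta\in(0,1]$. Thus $\eta\psi$ is a subsolution in $G$, in the frame $z=x-ct$. Since $w>0$, Lemma~\ref{le:comp} gives the claim with $\Psi:=\psi_+\one_G$.
\end{proof}

\begin{proposition}\label{pr:conv}
Problem \eqref{eqw}--\eqref{X} has a positive bounded steady state $W=W(y)$ to which every solution converges locally uniformly. In particular, there is no other positive bounded steady state.
\end{proposition}

\begin{proof}
We follow the scheme of \cite[Section 3.1]{BRT}. The solution issued from a large constant decreases to a steady state $W_2(y)$.

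Take $\Psi$ from Proposition~\ref{pr:sub} with $c=0$, and $\eta$ so small that $\eta\Psi\le w(1,\cdot)$. The solution issued from $\eta\Psi$ increases to a steady state $W_1>\eta\Psi$. Small translates of $\eta\Psi$ in $x$, in both directions, still lie below $W_1$. Hence so do the same translates of $W_1$, which means that $W_1$ does not depend on $x$. By comparison,
\[
W_1\le\liminf_{t\to\infty}w\le\limsup_{t\to\infty}w\le W_2.
\]

Suppose that $\gamma:=\sup W_2/W_1>1$. We claim that this supremum is finite and attained. In the mortality case, the maximum principle for $d\Delta-\rho$ outside a large ball shows that the supremum over $M$ equals the maximum over the closed ball.

In the KPP case, consider a ball in $\R^{N-1}\setminus\overline\omega$ of fixed large radius. Small multiples of its first Dirichlet eigenfunction are strict subsolutions. Increasing the multiple from $0$, we find that $W_1$ is bounded below at the center by a positive constant, independent of the position of the ball. Any limit of translates of $W_1$ or $W_2$ at infinity is then a bounded entire solution of $-d\Delta W=\nu f(W/\nu)$ with positive infimum. It equals $\nu S$, by comparison with the associated ODE. So $W_2/W_1\to1$ at infinity, and the claim follows.

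Now $\gamma W_1$ is a supersolution, strict in $\omega$ by \eqref{hg}, and it touches $W_2$ from above. This contradicts Lemma~\ref{le:comp}. Hence $W_1=W_2$.
\end{proof}

\begin{remark}\label{re:unif}
Fix a solution $w$ and a continuous, compactly supported $\Psi\ge0$, $\Psi\not\equiv0$. For all $\e,L>0$ there is $s_0$ with the following property: if $w(t_0,x_0+\cdot,\cdot)\ge\Psi$ for some $(t_0,x_0)$, then $|w(t,x_0,y)-W(y)|\le\e$ for $t\ge t_0+s_0$ and $|y|\le L$. Indeed, $w(t_0+\cdot,x_0+\cdot,\cdot)$ lies between the solutions issued from $\Psi$ and from $\sup w$.
\end{remark}

\subsection{The asymptotic speed of propagation}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
Only (i) and (ii) remain. By symmetry we consider $x\ge0$.

(i) For $\sigma>\max\{\sigma^*,\sigma_c\}$, set $\gamma:=d(\alpha^*)^2+f'(0)+\lambda(\sigma)$. The function $Ce^{-\alpha^*x+\gamma t}\phi_\sigma(y)$ is a supersolution, and it lies above $w(0,\cdot)$ for large $C$. Moreover $\phi_\sigma$ is bounded, and $\gamma\to c^*\alpha^*$ as $\sigma\downarrow\max\{\sigma^*,\sigma_c\}$. This gives (i).

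(ii) Take $c<c'<c^*$, and let $\Psi$ be given by Proposition~\ref{pr:sub} for $c'$. For small $\eta$ we have $w(1+x_0/c',x_0+\cdot,\cdot)\ge\eta\Psi$ for all $x_0\ge0$. If $x_0\le ct$, then $t-1-x_0/c'\ge(1-c/c')t-1$, which tends to infinity. Remark~\ref{re:unif} gives (ii).
\end{proof}

\subsection{Properties of the asymptotic speed of propagation}

\begin{proof}[Proof of Theorem~\ref{th:regimes}]
In the KPP case, $\Lambda(\alpha)/\alpha\ge d\alpha+f'(0)/\alpha\ge c_f$. Both are equalities if and only if $\alpha=\alpha_f:=\sqrt{f'(0)/d}$ and $\sigma_{\alpha_f}\le\sigma_c$. The last condition is (F). So $c^*=c_f$ exactly in regime (F), and then $\sigma^*\le\sigma_c$.

Suppose that $(D-d)(f'(0)-g'(0)+\sigma_c)>0$, and let $\alpha_c>0$ solve $\sigma_{\alpha_c}=\sigma_c$. From \eqref{Lam} and the definition of $\kappa$,
\begin{equation}\label{corner}
\p\Lambda(\alpha_c)=\big\{2\alpha_c(d+s(D-d)):0\le s\le\kappa_c\big\},\qquad
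\frac{\Lambda(\alpha_c)}{\alpha_c}=2\alpha_c\big(d+\kappa(D-d)\big).
\end{equation}
By \eqref{subd}, $\alpha^*=\alpha_c$ if and only if $0\le\kappa\le\kappa_c$. In that case $c^*=d\alpha_c+f'(0)/\alpha_c$, which is \eqref{cA}. The value $\kappa=0$ means $d\alpha_c^2=f'(0)$, and belongs to (F). For $\kappa>0$ we have $d\alpha_c^2\neq f'(0)$, so (F) fails. The three regimes are thus mutually exclusive.

If (G) fails, then $\sigma^*\le\sigma_c$. Either $\sigma^*=\sigma_c$ and $D\ne d$, which is the case just treated, or $\Lambda'(\alpha^*)=2d\alpha^*$. In the latter case, \eqref{subd} gives $d(\alpha^*)^2=f'(0)$, and (F) holds.

For $N\le5$ we have $\kappa_c=0$, so (A) is impossible. Let $N\ge6$ and $D\ne d$. For small $f'(0)>0$, the number $g_c:=\sigma_c+(2-D/d)f'(0)$ is positive. When $g'(0)=g_c$, the first condition in (A) holds and $\kappa=0$. As $\kappa$ increases strictly with $g'(0)$, we get $0<\kappa<\kappa_c$ for $g'(0)$ slightly larger than $g_c$. These conditions are open.
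\end{proof}

\begin{proposition}\label{pr:qual}
In the KPP case, the following hold for every $N\ge2$ and every $\omega$.
\begin{enumerate}[(i)]
\item The set $\{D>0:c^*=c_f\}$ is a bounded interval, possibly empty. For $N\le3$ it is $\{D>0:D/d\le2-g'(0)/f'(0)\}$.
\item As $D\to\infty$, $c^*/\sqrt D$ has a finite positive limit.
\item As $D\to0$, $c^*$ tends to $g'(0)\sqrt{d/(g'(0)-f'(0))}$ if $g'(0)>2f'(0)$, and to $c_f$ otherwise.
\item The speed $c^*(R)$ for the section $R\omega$ is non-decreasing in $R$, and strictly increasing where $c^*>c_f$. It tends to $c_f$ as $R\to0$. As $R\to\infty$, it tends to the speed for two half-spaces of \cite{BRT}, namely
\[
\min_{\alpha>0}\alpha^{-1}\max\{d\alpha^2+f'(0),\,D\alpha^2+g'(0)\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The test function $\one_\omega$ gives $\sigma_c\le\sigma_0$ and $\lambda(\sigma)\ge\sigma-\sigma_0$, where $\sigma_0:=\mu|\p\omega|/|\omega|$. Also, $\sigma_c$ is concave in $D$, as an infimum of affine functions. Condition (F) then yields (i).

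For the limits we use one observation. Suppose that even convex functions $\Lambda_j\ge f'(0)$ converge pointwise to a superlinear function. Then the convergence is locally uniform, and the minimizers of $\Lambda_j(\alpha)/\alpha$ stay in a compact subset of $(0,\infty)$. So the minima converge.

For (ii), apply this to $\alpha\mapsto\Lambda(\alpha/\sqrt D)$, noting that $\lambda$ is non-increasing in $D$, $1$-Lipschitz, and at least $(\sigma-\sigma_0)_+$. As $D\to0$ or $R\to\infty$, test functions compactly supported in the section give $\lambda(\sigma)\to\sigma_+$. The limits of $\Lambda$ are $\max\{d\alpha^2+f'(0),g'(0)\}$ and $\max\{d\alpha^2+f'(0),D\alpha^2+g'(0)\}$, respectively. This gives (iii) and the last limit in (iv).

After rescaling to the fixed section $\omega$, the gradient terms of $\Q$ carry a factor $R^{-2}$ and the interface term a factor $R^{-1}$. With $R$ as an index, it follows that $\lambda_R(\sigma)\le R^{-1}\lambda_1(R\sigma)$ for $R\le1$. This tends to $0$ as $R\to0$, because $\lambda_1'(0)=0$ by Lemma~\ref{le:lambda}. Hence $c^*(R)\to c_f$.

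It also follows that $\lambda_R(\sigma)$ increases with $R$, strictly where it is positive, and that $\sigma_c(R)$ is strictly decreasing if $N\ge4$. Let $R<R'$, and let $\alpha'$ be the minimizer for $R'$. If $R'$ is in regime (G), then $\Lambda_R(\alpha')<\Lambda_{R'}(\alpha')$. If it is in regime (A), then $\Lambda_R(\alpha)=d\alpha^2+f'(0)$ near $\alpha'\ne\alpha_f$, so $\alpha'$ is not a minimizer for $R$. In both cases $c^*(R)<c^*(R')$.
\end{proof}

\section{Position of the front for a circular cylinder}\label{s4}

In this section the assumptions of Theorem~\ref{th:log} are in force. We write $\alpha=\alpha^*$, $c=c^*$, $\lambda^*=\lambda(\sigma^*)$, and
\[
\beta(t):=-\frac\theta\alpha\log(1+t),\qquad\text{so that}\quad X^*(t)=ct+\beta(t).
\]
Let $\varphi:=\phi_{\sigma^*}$ in regime (G) and $\varphi:=\phi_c$ in regime (A). In both cases $\varphi$ is positive, radial, square integrable and tends to $0$ at infinity, and $a\Delta\varphi+(a\alpha^2+r)\varphi=c\alpha\varphi$. Define
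\[
b:=c-2\alpha\,\frac{\int a\varphi^2\,dm}{\int\varphi^2\,dm},\qquad b_e:=c-2\alpha d .
\]
In (G), Lemma~\ref{le:lambda} and \eqref{subd} give $b=c-\Lambda'(\alpha)=0$. In (A), \eqref{corner} gives $b_e=2\alpha\kappa(D-d)$ and $b=2\alpha(\kappa-\kappa_c)(D-d)$. In summary,
\begin{equation}\label{drifts}
\text{(G):}\quad\lambda^*>0,\ \ b=0;\qquad\qquad\text{(A):}\quad\lambda^*=0,\ \ b\,b_e<0,\ \ \theta\ge\tfrac52.
\end{equation}

The initial datum lies below a compactly supported function radial in $y$, and $w(1,\cdot)$ lies above one. By comparison, we may therefore assume that $w$ is radial in $y$. By symmetry, it is enough to consider the front moving to the right.

We write $\lesssim$ and $\gtrsim$ for inequalities up to a positive constant that depends only on the system, on the initial datum, and on parameters already fixed. The value of $\e>0$ may decrease from line to line.

\subsection{Reduction to a random walk}

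Let $Y$ be the snapping out Brownian motion on $M$ \cite{Le,Bre}. It has generator $a\Delta$ and is reflected on its current side of $\p\omega$. It jumps to the same point on the other side at rate $\mu/D$ (from inside) or $\nu/d$ (from outside) with respect to the boundary local time. Let $dX=\sqrt{2a(Y)}\,dB$, where $B$ is an independent Brownian motion.

In It\^o's formula for $(X,Y)$, the boundary terms cancel for functions satisfying \eqref{X}. So the Feynman--Kac formula holds for \eqref{eqw}--\eqref{X}, and
\[
\frac{\varphi(Y_s)}{\varphi(Y_0)}\exp\Big(\int_0^s(\sigma^*\one_\omega(Y_u)-\lambda^*)\,du\Big)\cdot
\exp\Big(-\alpha(X_s-X_0)-\alpha^2\int_0^sa(Y_u)\,du\Big)
\]
is a martingale. Let $\PP$ be the law with this density. Under $\PP$, $Y$ is the Doob transform of the original process by $\varphi$. By Girsanov's theorem, $Z_s:=X_s-c(t-s)$ satisfies
\begin{equation}\label{Z}
Z_s=Z_0+H_s+\int_0^s\sqrt{2a(Y_u)}\,dB'_u,\qquad H_s:=\int_0^s(c-2\alpha a(Y_u))\,du,
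\end{equation}
where $B'$ is a Brownian motion independent of $Y$. Set
\[
p(t,z,y):=e^{\alpha z}\,w(t,ct+z,y)/\varphi(y).
\]
For every stopping time $T\le t$, the Feynman--Kac formula becomes
\begin{equation}\label{FK}
p(t,z,y)=\EE_{z,y}\Big[p(t-T,Z_T,Y_T)\,e^{-\int_0^Tq_s\,ds}\Big].
\end{equation}
Here $q_s$ is the value of $r-F(\cdot,w)/w$ at $(t-s,\,c(t-s)+Z_s,\,Y_s)$. By \eqref{holder}, $0\le q_s\lesssim w^\delta$ at that point. Taking $T=t$ shows that $p$ is bounded.

Fix $R_1>R$ such that $w(0,\cdot)$ is supported in $\{|y|<R_1\}$, and let $R_2:=R_1+1$. Starting from $|Y_0|=R_1$, we cut the path into \emph{cycles}. A cycle consists of an \emph{inner phase}, until $|Y|=R_2$, followed by an \emph{outer phase}, until $|Y|=R_1$ again. By rotational invariance, all the phases, seen as paths of the increments of $(Z,H)$, are independent, and the cycles are identically distributed. Let $T_n$ be the end of the $n$-th cycle, with $T_0=0$, and set
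\[
\tau_n:=T_n-T_{n-1},\qquad \xi_n:=Z_{T_n},\qquad S_n:=\xi_n-\xi_0-b_eT_n .
\]

\begin{lemma}\label{le:cycle}
\begin{enumerate}[(i)]
\item The time needed to reach $|Y|=R_2$ has an exponential moment, uniformly over starting points $|y|\le R_2$.
\item For $|y|>R_1$, the hitting time $T$ of $|Y|=R_1$ is finite, and
\[
\varphi(y)\,\PP_y(T\in du)=\varphi(R_1)\,e^{-\lambda^*u}\,k_y(u)\,du,
\]
where $k_y$ is the corresponding hitting density for the Brownian motion with generator $d\Delta$ in $\R^{N-1}$. Given $T$, the process $Z$ on $[0,T]$ is a Brownian motion with drift $b_e$ and variance $2d$.
\item In (G), $\tau_1$ has an exponential moment. In (A), $\EE\tau_1^{5/4}<\infty$. In both cases, $\EE(\xi_1-\xi_0)=\EE H_{T_1}=b\,\EE\tau_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L:=R_2+1$, and let $\phi^L$ be the positive eigenfunction for $\lambda_L(\sigma^*)<\lambda^*$. Until $|Y|=R_2$, the process $e^{(\lambda^*-\lambda_L(\sigma^*))s}(\phi^L/\varphi)(Y_s)$ is a $\PP$-martingale. The ratio $\phi^L/\varphi$ lies between two positive constants there, and (i) follows.

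(ii) The formula follows from the density of $\PP$. Its total mass is $\varphi(y)$, because $d\Delta\varphi=\lambda^*\varphi$ outside $\omega$ and $\varphi$ vanishes at infinity. The last claim follows from \eqref{Z}.

(iii) The moments follow from (i), (ii), \eqref{drifts} and \eqref{BMR}. Let $\chi$ be radial, smooth and compactly supported on $M$, with $\int\chi\varphi^2dm=0$. Integrating in the radial variable, we find a radial $\psi$, constant for large $|y|$, such that $a\varphi^{-2}\operatorname{div}(\varphi^2\nabla\psi)=\chi$ and, on $\p\omega$,
\[
\frac D\mu(\varphi^i)^2\p_n\psi^i=\frac d\nu(\varphi^e)^2\p_n\psi^e=\varphi^i\varphi^e(\psi^e-\psi^i).
\]
These conditions say that $\varphi\psi$ satisfies \eqref{X}. So $\psi(Y_s)-\int_0^s\chi(Y_u)\,du$ is a $\PP$-martingale, and optional stopping gives $\EE\int_0^{T_1}\chi(Y_u)\,du=0$. Hence the mean occupation measure of a cycle is proportional to $\varphi^2m$ on radial functions. This gives $\EE H_{T_1}=b\,\EE\tau_1$.
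\end{proof}

In regime (A), the walk $S_n$ has non-zero drift $(b-b_e)\EE\tau_1$. Put $\Gamma_u(s):=u^{-1/2}e^{-s^2/(16du)}$. By (R1) in Appendix~\ref{apA}, uniformly in $s\in\R$ and $u\ge1$,
\begin{equation}\label{ren}
\sum_n\PP(T_n\in[s,s+1])\lesssim1,\qquad\text{and, in (A),}\qquad\sum_n\EE\,\Gamma_u(s-S_n)\lesssim1 .
\end{equation}

We will also use \emph{time reversal}. For fixed $n$, the path $s\mapsto Z_{T_n-s}-Z_{T_n}$ is again made of $n$ independent, identically distributed cycles. They have the same durations and opposite increments, so that $(b,b_e)$ becomes $(-b,-b_e)$. The two phases of each cycle come in the opposite order.

\subsection{Upper bound}

The value of $\theta$ comes from the following estimate.

\begin{lemma}\label{le:green}
Let $\xi_0=0$. There is $\e_0>0$ such that, for $u\ge1$, $A,A'\ge1$ and $|z|\le\e_0u$, the events
\[
\mathcal B_n:=\left\{\begin{array}{l}
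T_n\in[u,u+1],\qquad\xi_n\in[z,z+1],\\
\xi_j\ge-A\ \text{ for all $j$ with }T_j\le u/3,\\
\xi_j\ge\xi_n-A'\ \text{ for all $j\le n$ with }T_n-T_j\le u/3
\end{array}\right\}
\]
satisfy $\sum_n\PP(\mathcal B_n)\lesssim AA'u^{-\theta}$.
\end{lemma}

\begin{proof}
By \eqref{ren} we may assume that $u$ is large. Since $\PP(T_n\le u+1)\le e^{u+1}(\EE e^{-\tau_1})^n$, the terms with $n>Ku$ have an exponentially small sum, for a suitable $K$. We discard them.

\smallskip
\emph{Regime (G).} Let $n_0:=\lfloor\e u\rfloor$, with $\e$ so small that $\PP(T_{n_0}>u/3)$ is exponentially small. Up to an exponentially small error, we may assume that $n>2n_0$, and that the first $n_0$ cycles and the last $n_0$ cycles each last at most $u/3$. By \eqref{rw1} and time reversal, the barrier conditions on these two independent blocks have probabilities $\lesssim Au^{-1/2}$ and $\lesssim A'u^{-1/2}$.

Condition on the two blocks. The $k=n-2n_0$ middle cycles must have duration in a given interval $[u',u'+1]$, with $u'\ge u/3$, and displacement in a given unit interval. Given $Y$, this displacement is Gaussian with variance $\gtrsim u$, by \eqref{Z}. By \eqref{ren}, the sum over $k$ of these probabilities is $\lesssim u^{-1/2}$. The product of the three bounds is $AA'u^{-3/2}$.

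\smallskip
\emph{Regime (A).} Take $\e_0:=|b|/4$, and let $\eta>0$ be fixed below. Up to an exponentially small error, no inner phase lasts more than $\eta u$.

Suppose first that no outer phase lasts more than $\eta u$ either. On $\mathcal B_n$ we have $|\xi_n-bT_n|\ge|b|u/2$. By \eqref{Z}, $\xi_n-bT_n$ is the sum of two terms. The first is conditionally centered Gaussian with variance $\lesssim u$, and exceeds $|b|u/4$ in absolute value with exponentially small probability. The second is $\sum_{j\le n}\chi_j$, where $\chi_j:=H_{T_j}-H_{T_{j-1}}-b\tau_j$ are independent, centered, and satisfy $|\chi_j|\le C_0\tau_j$.

We apply the truncation argument of Fuk and Nagaev \cite{Na}. Let $\gamma:=\log u/(16C_0\eta u)$. From $e^s\le1+s+C|s|^{5/4}e^{|s|}$ we get
\[
\EE\big[e^{\pm\gamma\chi_1};\,\tau_1\le2\eta u\big]\le1+C\gamma u^{-1/4}+C\gamma^{5/4}u^{1/8}\le1+C/u .
\]
Therefore, for $n\le Ku$,
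\[
\PP\Big(\Big|\sum_{j\le n}\chi_j\Big|\ge\frac{|b|u}4,\ \max_{j\le n}\tau_j\le2\eta u\Big)\lesssim u^{-|b|/(64C_0\eta)}.
\]
We fix $\eta$ so that this is at most $u^{-\theta-1}$. The sum over $n\le Ku$ is then $\lesssim u^{-\theta}$.

It remains to treat the case where the outer phase of some cycle $i\le n$ lasts more than $\eta u$. Condition on all the other phases, and let $S'$ be their total contribution to $S_n$. By Lemma~\ref{le:cycle}(ii) and \eqref{BMR}, the probability that this phase lasts more than $\eta u$, that $T_n\in[u,u+1]$ and that $\xi_n\in[z,z+1]$ is
\[
\lesssim u^{-\theta}\,\Gamma_u(z-b_eu-S').
\]

Assume that $b<0$. We keep only the conditions on the first $i-1$ cycles, and sum over the number $n-i$ of later cycles by means of \eqref{ren}. This leaves the bound
\[
Cu^{-\theta}\sum_i\PP\big(T_{i-1}\le u+1,\ \ \xi_j\ge-A\text{ for all $j<i$ with }T_j\le u/3\big).
\]
Let $n_A:=\min\{j:\xi_j<-A\}$. Then $\EE n_A\lesssim A$ by (R1). An index $i>n_A$ can contribute only if $T_{n_A}>u/3$, and the conditional mean number of such indices is $\lesssim u$. By Markov's inequality and Wald's identity, the last sum is at most
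\[
\EE n_A+Cu\,\PP(T_{n_A}>u/3)\le\EE n_A+3C\,\EE\tau_1\,\EE n_A\lesssim A .
\]
If $b>0$, the same argument for the reversed path gives the bound $CA'u^{-\theta}$.
\end{proof}

Let $h(t,z)$ be the value of $p(t,z,y)$ on $|y|=R_1$. Since $p$ and $w$ are bounded,
\begin{equation}\label{triv}
h(t,z)\lesssim\min\{1,e^{\alpha z}\}.
\end{equation}
Set $h_0(t,z):=\EE_z[p(0,Z_t,Y_t);\,T_1>t]$ for $t\ge0$, and $h_0:=0$ for $t<0$. A path contributes to $h_0$ only if it is still in its first inner phase at time $t$, and $Z_t$ lies in a fixed bounded set. By Lemma~\ref{le:cycle}(i) and \eqref{Z},
\begin{equation}\label{h0}
h_0(t,z)\lesssim e^{-\e(t+|z|)}.
\end{equation}
Given a barrier $\ell:[0,t]\to\R$, let $n^*$ be the first $n$ such that $T_n>t$ or $\xi_n\le\ell(t-T_n)$. Formula \eqref{FK}, with $T=\min\{T_{n^*},t\}$, gives
\begin{equation}\label{stop}
h(t,z)\le\EE_z\sum_{n<n^*}h_0(t-T_n,\xi_n)+\EE_z\big[h(t-T_{n^*},\xi_{n^*});\,T_{n^*}\le t\big].
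\end{equation}

\begin{proposition}\label{pr:h}
For $t\ge1$ and $z\le\e_0t/4$, we have $h(t,z)\lesssim t^{-\theta}\big(1+(z-\beta(t))_+\big)$.
\end{proposition}

\begin{proof}
By \eqref{triv}, we may assume that $t$ is large and $z>\beta(t)$. Put $A:=1+z-\beta(t)$. We use \eqref{stop} twice. Each time we group the terms according to the unit square containing $(s,z'):=(t-T_n,\xi_n)$. By \eqref{ren}, each square receives a bounded mean number of terms.

\smallskip
\emph{Step 1.} Take $\ell\equiv\beta(t)$. The last term of \eqref{stop} is $\lesssim t^{-\theta}$ by \eqref{triv}. In the sum, the squares with $s+|z'|\ge\sqrt t$ contribute $O(e^{-\e\sqrt t})$, by \eqref{h0}. To the other squares we apply Lemma~\ref{le:green}, with $u=t-s+O(1)$ and $A'=C(\log t+|z'|)$. Summing against \eqref{h0}, we obtain $h(t,z)\lesssim At^{-\theta}\log t$.

In particular, $h(t,z)\lesssim t^{-3/2}\log^2t$ for all $z\le0$ and large $t$. Interpolation with \eqref{triv} gives
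\begin{equation}\label{first}
h(s,z')\lesssim(1+s)^{-5/4}e^{-\e|z'|}\qquad\text{for }s\ge0,\ z'\le0 .
\end{equation}

\emph{Step 2.} Take $\ell(s):=\beta(t)$ for $s>t/2$, and $\ell(s):=0$ for $s\le t/2$. By \eqref{triv} and \eqref{h0}, the terms of \eqref{stop} with $s>t/2$ contribute $\lesssim t^{-\theta}$. By \eqref{h0} and \eqref{first}, every other term, including the stopped one, is $\lesssim(1+s)^{-5/4}e^{-\e|z'|}$.

The squares with $|z'|\ge\sqrt t$ are again negligible. To the others we apply Lemma~\ref{le:green}. If $s\le t/10$, the barrier equals $0$ during the last third of the path, and we can take $A'=C(1+|z'|)$. If $s>t/10$, we take $A'=C(\log t+|z'|)$. Hence
\[
h(t,z)\lesssim At^{-\theta}\Big(\sum_{s\ge0}(1+s)^{-5/4}+\log t\sum_{s>t/10}s^{-5/4}\Big)\lesssim At^{-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}(i)]
We have to show that, for all $t,z,y$,
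\begin{equation}\label{upper}
w(t,ct+z,y)\lesssim e^{-\alpha(z-\beta(t))/2}.
\end{equation}
Since $w\lesssim\min\{1,e^{-\alpha z}\}$, we may assume that $t$ is large and $|z|\le|\beta(t)|$. With $A:=1+z-\beta(t)$, it is enough to prove that $\varphi(y)p(t,z,y)\lesssim At^{-\theta}$.

Let $T$ be the hitting time of $|Y|=R_1$. By \eqref{FK},
\[
\varphi(y)p(t,z,y)\le\varphi(y)\,\EE\big[h(t-T,Z_T);\,T\le t\big]+\varphi(y)\,\EE\big[p(0,Z_t,Y_t);\,T>t\big].
\]
The last term vanishes if $|y|\ge R_1$, and is exponentially small otherwise. By Lemma~\ref{le:cycle} and \eqref{BMR}, $\varphi(y)\EE_yT$ is bounded uniformly in $y$. By \eqref{Z}, so is $\varphi(y)\EE|Z_T-z|$.

Fix a small $\eta>0$. On $\{T\le\eta t\}$ we have $Z_T\le\e_0t/8$, except on an event of exponentially small probability. Proposition~\ref{pr:h} then gives $h(t-T,Z_T)\lesssim t^{-\theta}(A+|Z_T-z|)$. So $\{T\le\eta t\}$ contributes $\lesssim At^{-\theta}$.

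Next, $\varphi(y)\PP_y(T>\eta t)$ is exponentially small, uniformly in $y$, unless (A) holds and $|y|>R_1$. In that case, by Lemma~\ref{le:cycle}(ii) and \eqref{BMR}, the event $\{\eta t<T\le t\}$ contributes at most
\[
Ct^{-\theta}\int_0^t\!\!\int_\R\Gamma_t\big(z'-z-b_e(t-s)\big)\,h(s,z')\,dz'\,ds .
\]
By \eqref{stop} without a barrier, $h(s,z')\le\sum_n\EE_0\,h_0(s-T_n,z'+\xi_n)$. After a change of variables, the double integral is therefore at most
\[
\iint h_0(s,z')\sum_n\EE\,\Gamma_t\big(z'-z-b_e(t-s)-S_n\big)\,dz'\,ds .
\]
This is bounded, by \eqref{ren} and \eqref{h0}.
\end{proof}

\subsection{Lower bound}

We now look for paths that stay far enough ahead of the front for the term $q_s$ in \eqref{FK} to have a bounded effect. For $\e>0$, set
\[
J_T:=\int_0^{T/2}e^{-\e(Z_s-Z_0)}\,ds+\int_{T/2}^Te^{-\e(Z_s-Z_T)}\,ds .
\]
This quantity is invariant under time reversal on $[0,T]$.

\begin{lemma}\label{le:low}
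For every small $\e>0$ there is $K$ such that, for large $t$ and $|z|\le t^{1/4}$, the events
\[
\mathcal A_n:=\big\{T_n\in[t-2,t-1],\ \ \xi_n-\xi_0\in[z,z+1],\ \ J_{T_n}\le K\big\}
\]
satisfy $\sum_n\PP(\mathcal A_n)\gtrsim t^{-\theta}$.
\end{lemma}

\begin{proof}
We may take $\xi_0=0$.

\smallskip
\emph{Regime (G): the middle block.} By Blackwell's theorem and \eqref{ren}, the probability that some $T_k$ lies in $[u,u+1]$ is bounded below for large $u$. The walk $H_{T_n}$ is centered with finite variance, and $H$ varies by at most $C\tau_n$ during the $n$-th cycle. By Kolmogorov's inequality we can thus fix $K_1$ such that, for $u\in[t/3,t-1]$,
\[
\sum_k\PP\Big(T_k\in[u,u+1],\ \sup_{s\le t}|H_s|\le K_1\sqrt t\Big)\gtrsim1 .
\]
Let $K_2:=2K_1+2$. Given $Y$, the process $Z-H$ is a Brownian motion run with a clock comparable with $s$. By the reflection principle, applied to $Z-H$ at the level $(K_1+1)\sqrt t$, we get
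\begin{equation}\label{mid}
\sum_k\PP_{z_1}\Big(T_k\in[u,u+1],\ \xi_k\in[z_2,z_2+1],\ \min_{s\le T_k}Z_s\ge\sqrt t\Big)\gtrsim t^{-1/2}
\end{equation}
for all $z_1,z_2\in[K_2\sqrt t,4K_2\sqrt t]$.

\smallskip
\emph{Regime (G): the end blocks.} Let $n_0:=\lfloor\eta t\rfloor$, with $\eta$ so small that $\PP(T_{n_0}>t/4)$ is exponentially small. Set $I_j:=\int_{T_{j-1}}^{T_j}e^{-\e(Z_s-\xi_{j-1})}ds$. For small $\e$, $\EE[I_1(1+|\xi_1|)]<\infty$. We use \eqref{rw2} before the $j$-th cycle and \eqref{rw1} after it. This gives
\begin{align*}
\EE\Big[\int_0^{T_{n_0}}e^{-\e Z_s}ds;\ \min_{i\le n_0}\xi_i\ge0\Big]
&=\sum_{j\le n_0}\EE\Big[e^{-\e\xi_{j-1}}I_j;\ \min_{i\le n_0}\xi_i\ge0\Big]\\
&\lesssim\sum_{j\le n_0}j^{-3/2}(n_0-j+1)^{-1/2}\lesssim t^{-1/2}.
\end{align*}
By \eqref{rw3} and Markov's inequality, there is $K_3$ such that the event
\[
\Big\{T_{n_0}\le t/4,\quad\xi_{n_0}\in[2K_2\sqrt t,3K_2\sqrt t],\quad\int_0^{T_{n_0}}e^{-\e Z_s}ds\le K_3\Big\}
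\]
has probability $\gtrsim t^{-1/2}$. The same holds for reversed cycles.

We require this event for the first $n_0$ cycles, and for the last $n_0$ cycles read backwards. We join the two blocks by means of \eqref{mid}. The middle block contributes at most $te^{-\e\sqrt t/2}$ to $J_{T_n}$. So $\mathcal A_n$ holds with $K=2K_3+1$, and the total probability is $\gtrsim t^{-3/2}$.

\smallskip
\emph{Regime (A).} By time reversal we may assume that $b>0>b_e$; the order of the two phases in a cycle plays no role below. By the law of large numbers, $Z_s/s\to b$ and $S_n/T_n\to b-b_e$ almost surely. Fix $K_1$ such that, with probability at least $1/2$, $Z_s\ge bs/2-K_1$ for all $s$.

Let $S^*:=z-b_et$ and $\varkappa:=|b_e|/(b+|b_e|)\in(0,1)$. Define
\[
\mathcal D_n:=\Big\{|S_n-S^*|\le\sqrt t,\quad\frac\varkappa2\le\frac{T_n}t\le\frac{1+\varkappa}2,\quad Z_s\ge\frac{bs}2-K_1\text{ for }s\le T_n\Big\}.
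\]
The overshoot of the walk $S_n$ over $S^*$ is tight, by (R1). So, with probability tending to $1$, the first condition holds for $\gtrsim\sqrt t$ consecutive indices after the first passage over $S^*$. For these indices $T_n/t\to\varkappa$. Hence
\begin{equation}\label{Dn}
\sum_n\PP(\mathcal D_n)\gtrsim\sqrt t .
\end{equation}

Condition on the first $n$ cycles, on the event $\mathcal D_n$. Then $\xi_n\gtrsim t$ and $t-T_n\gtrsim t$. We impose four conditions in turn on cycle $n+1$, and write $T:=T_{n+1}$.
\begin{enumerate}[(a)]
\item Its inner phase has duration and oscillation at most a fixed large constant. This has probability at least $1/2$.
\item $T\in[t-2,t-1]$. This has probability $\gtrsim t^{-\theta}$, by Lemma~\ref{le:cycle}(ii) and \eqref{BMR}.
\item $\xi_{n+1}\in[z,z+1]$. This asks a centered Gaussian variable, with variance comparable with $t$, to lie in a unit interval located at $S^*-S_n+O(1)=O(\sqrt t)$. It has probability $\gtrsim t^{-1/2}$.
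\item $Z_s-Z_T\ge\eta(T-s)-C$ on $[T_n,T]$, for suitable fixed $\eta,C>0$.
\end{enumerate}
To estimate (d), note that the outer phase is now a Brownian bridge, of duration $u\le t$, which descends by an amount $\gtrsim t$. A bridge with endpoints at heights $h_1,h_2$ above a line stays above it with probability $1-e^{-h_1h_2/(du)}$. Taking $h_1$ equal to half the descent and $h_2=1$, we see that (d) has probability $\gtrsim1$.

On the resulting event, the lower bounds for $Z$ in $\mathcal D_n$ and in (d) also give $Z_s\gtrsim t$ for $s$ between $T_n$ and $T/2$. Hence $J_T\le K$ for some constant $K$. Thus $\PP(\mathcal A_{n+1})\gtrsim t^{-\theta-1/2}\PP(\mathcal D_n)$, and \eqref{Dn} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}(ii)]
Let $t$ be large. Start from $Z_0=\beta(t)$, and take $z:=-\beta(t)$ and $\e\le\alpha\delta/2$ in Lemma~\ref{le:low}. Since $q_s$ is bounded and $q_s\lesssim w^\delta$, estimate \eqref{upper} gives
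\[
q_s\lesssim e^{-\e(Z_s-\beta(t-s))}.
\]
On $\mathcal A_n$ we have $\beta(t-s)\le Z_0+C$ for $s\le T_n/2$, and $\beta(t-s)\le0\le\xi_n$ for all $s\le T_n$. Hence $\int_0^{T_n}q_s\,ds\lesssim J_{T_n}\le K$. Moreover, $(t-T_n,\xi_n)\in[1,2]\times[0,1]$, where $h$ has a positive minimum.

We apply \eqref{FK} at the first $T_n$ for which $\mathcal A_n$ occurs, and at time $t$ if there is none. By the Markov property and \eqref{ren}, once one $\mathcal A_n$ has occurred, the conditional mean number of those that occur is bounded. Therefore
\[
h(t,\beta(t))\gtrsim\PP\Big(\bigcup_n\mathcal A_n\Big)\gtrsim\sum_n\PP(\mathcal A_n)\gtrsim t^{-\theta}.
\]
This means that $w(t,X^*(t),y)\gtrsim1$ for $|y|=R_1$ and all $t\ge t_0$, for some large $t_0$.

By interior gradient estimates, there is a fixed $\Psi$ as in Remark~\ref{re:unif} such that $w(s,X^*(s)+\cdot,\cdot)\ge\Psi$ for all $s\ge t_0$. Any $x\in[X^*(t_0),X^*(t)-K]$ equals $X^*(s)$ for some $s\in[t_0,t-K/c]$, because $(X^*)'\le c$. Remark~\ref{re:unif} gives the conclusion for these $x$. Proposition~\ref{pr:conv} gives it for $0\le x\le X^*(t_0)$.
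\end{proof}

\appendix
\section{Some facts on random walks and hitting times}\label{apA}

Let $(\zeta_n)$ be a real random walk with independent, identically distributed increments and $\zeta_0=0$.

\medskip\noindent
(R1) \emph{Non-zero finite mean} \cite[Chapters XI and XII]{Fe}. The sum $\sum_n\PP(\zeta_n\in[s,s+1])$ is bounded uniformly in $s$. If the mean is positive, the index of first passage above $A\ge1$ has expectation $O(A)$, and the overshoots form a tight family. If the increments are positive and have a density, the sum tends to $1/\EE\zeta_1$ as $s\to\infty$ (Blackwell's theorem).

\medskip\noindent
(R2) \emph{Zero mean and finite positive variance.} For $n\ge1$, $A\ge0$ and $0<K<K'$,
\begin{gather}
\PP\Big(\min_{j\le n}\zeta_j\ge-A\Big)\le C(1+A)\,n^{-1/2},\label{rw1}\\
\PP\Big(\min_{j\le n}\zeta_j\ge0,\ \zeta_n\in[A,A+1]\Big)\le C(1+A)\,n^{-3/2},\label{rw2}\\
\liminf_{n\to\infty}\ \sqrt n\;\PP\Big(\min_{j\le n}\zeta_j\ge0,\ \zeta_n\in[K\sqrt n,K'\sqrt n]\Big)>0.\label{rw3}
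\end{gather}
For \eqref{rw1} see \cite{Ko}, and for \eqref{rw2} see \cite[Section 2]{AS2}. Estimate \eqref{rw3} follows from $\PP(\min_{j\le n}\zeta_j\ge0)\sim Cn^{-1/2}$ \cite{Ko} and the convergence of the conditioned walk to the Brownian meander \cite{Bo}.

\medskip\noindent
(R3) \emph{Hitting a ball} \cite{BMR}. For the standard Brownian motion in $\R^k$, $k\ge3$, started at $|y|>1$, the density of the hitting time of the unit ball is comparable, uniformly in $y$ and $u>0$, with
\[
\frac{|y|-1}{|y|}\,\frac{e^{-(|y|-1)^2/(2u)}}{u^{3/2}\big(u^{(k-3)/2}+|y|^{(k-3)/2}\big)} .
\]
By scaling, for $N\ge4$ and $u\ge1$, the densities in Lemma~\ref{le:cycle} satisfy
\begin{equation}\label{BMR}
\sup_{|y|>R_1}k_y(u)\lesssim u^{-(N-1)/2},\qquad k_y(u)\gtrsim u^{-(N-1)/2}\quad\text{for }|y|=R_2 .
\end{equation}

\section{The Cauchy problem and the comparison principle}\label{apB}

By \cite[Section 2.1 and Appendix B]{BRT}, problem \eqref{sys} has a unique bounded solution, continuous up to $t=0$. For $t>0$ it is classical up to the interface and satisfies the local parabolic estimates. The construction is a monotone iteration between two Robin problems. It applies to any smooth bounded section, with the signed distance to $\p\omega$ in place of the radial variable.

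We use the comparison principle in the following form, applied to the difference of a supersolution and a subsolution.

\begin{lemma}\label{le:comp}
Let $G$ be $\R\times M$, or $I\times M_L$ with $I$ a bounded open interval. Let $\zeta$ be continuous and bounded below on $[0,T]\times\overline G$. Assume that, in $(0,T]\times G$, $\zeta$ satisfies \eqref{X} and
\[
\p_t\zeta-a\Delta\zeta-c\,\p_x\zeta\ge k\zeta
\]
classically, with $c\in\R$ and $k$ bounded. If $\zeta\ge0$ on the parabolic boundary, then $\zeta\ge0$. If, moreover, $\zeta$ vanishes at a point of $\{t\}\times G$ with $t>0$, then $\zeta\equiv0$ up to time $t$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi_0\ge0$ on $M$, equal to $|y|^2$ for large $|y|$, with equal traces on $\p\omega$ and $\p_n\chi_0^i>0>\p_n\chi_0^e$. For large $C$ and any $\e>0$, the function $\zeta+\e e^{Ct}(1+x^2+\chi_0)$ is a strict supersolution, positive on the parabolic boundary and at infinity. It has no first zero away from the interface. At a first zero on the inner side of the interface, its derivative $\p_n$ would be non-positive, whereas \eqref{X} makes it positive. The outer side is treated in the same way. Letting $\e\to0$ gives $\zeta\ge0$.

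If $\zeta$ vanishes at a point, the strong maximum principle, Hopf's lemma and \eqref{X} show that it vanishes in the component containing that point. By \eqref{X}, the opposite traces vanish too. So $\zeta$ vanishes in the adjacent components, and hence in all of them.
\end{proof}

\end{document}
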